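\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Propop}{\mathsf{Prop}^{\mathrm{op}}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\GDC}{\mathsf{GDC}}
\newcommand{\GBI}{\mathsf{GBI}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\FT}{\mathsf{FT}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\PF}{\mathsf{PF}}
\newcommand{\BPF}{\mathsf{BPF}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\coBPI}{\textsf{co-BPI}}
\newcommand{\Compl}{\mathsf{Compl}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\vprod}{\mathit{prod}}
\newcommand{\vbranch}{\mathit{branch}}
\newcommand{\vunb}{\mathit{unb}}
\newcommand{\vapp}{\mathit{app}}
\newcommand{\vchoice}{\mathit{choice}}
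\newcommand{\vprime}{\mathit{prime}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\first}{\mathit{first}}
\newcommand{\nil}{\langle\rangle}
\newcommand{\cat}{\mathbin{@}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lle}{\sqsubseteq}
\newcommand{\imp}{\Rightarrow}
\newcommand{\defeq}{\triangleq}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\title{On the order-theoretic structure of generalised\\
dependent choice and bar induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brede and Herbelin introduced a generalised dependent choice $\GDC_{AB}$
and a generalised bar induction $\GBI_{AB}$ for functions from $A$ to
$B$, and showed that for $A=\N$ these have the strength of the ordinary
principles. We give a simpler proof. We let predicates take values in an
arbitrary complete lattice, so that a principle becomes an inequality,
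and compare two inequalities using a single induction on the natural
numbers. This one argument is
\begin{itemize}
\item the proof for dependent choice, when the lattice is that of
  propositions,
\item the proof for bar induction, when it is that of propositions
  ordered in reverse.
\end{itemize}
Both instances are intuitionistic, and the side conditions needed for bar
induction all come from one distributive law.

We also derive their correspondences with K\H{o}nig's Lemma, the Fan
Theorem, the axiom of choice, completeness and the Boolean Prime Filter
Theorem. Finally, we refute the instance $A=\Bool^{\N}$, $B=\N$ without
excluded middle.
\end{abstract}

\section{Introduction}

\subsection{Dependent choice and bar induction as one inequality}

Let $X$ be a predicate on finite sequences over a type $B$. Write $\nil$
for the empty sequence, $u\star b$ for $u$ followed by $b$, and
$u\prec_s\alpha$ when $u$ is a prefix of the infinite sequence $\alpha$.
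Dependent choice says that if $X(u)\imp\exists b\,X(u\star b)$ for all
$u$, then
\[ X(\nil)\;\imp\;\exists\alpha\,\forall u\prec_s\alpha\;X(u). \]
Bar induction says that if $X(u)\Leftarrow\forall b\,X(u\star b)$ for all
$u$, then
\[ X(\nil)\;\Leftarrow\;\forall\alpha\,\exists u\prec_s\alpha\;X(u). \]

One usually passes between the two by contraposition, which loses
information in intuitionistic logic. But no negation occurs in either
statement, and it is enough to reverse an order. For $X$ with values in a
complete lattice, consider the assertion that if
$X(u)\lle\bigsqcup_b X(u\star b)$ for all $u$, then
\[ X(\nil)\;\lle\;\bigsqcup_\alpha\,\bigsqcap_{u\prec_s\alpha}X(u). \]
It is dependent choice in the lattice $\Prop$ of propositions, and bar
induction in the opposite lattice $\Propop$. So a reduction between such
inequalities that uses only the lattice laws proves two intuitionistic
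theorems at once.

\subsection{Sequential and non-sequential choices}

In the principles $\GDC_{AB}$ and $\GBI_{AB}$ of Brede and
Herbelin~\cite{BH}, the values of a function from $A$ to $B$ are
requested in any order. Their central result, Theorem~5 of~\cite{BH},
says that for $A=\N$ this freedom adds no strength: one gets back
dependent choice and bar induction. An erratum credited to Baillon
specifies that the second half assumes classical logic, or decidable or
monotone predicates.

The proof in~\cite{BH} defines three translations of predicates and
composes them with closure operators. It then needs a round-trip property
(Prop.~11), a comparison of fixpoints (Prop.~12) and a comparison of
branches (Prop.~13). The fixpoints are compared by two coinductions, one
of which contains a case distinction and an inner induction. The half on
bar induction is left to De Morgan duality, which by itself does not
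preserve intuitionistic proofs.

We keep from that proof the idea of testing whether a finite
approximation is included in the graph of a finite sequence. We then use
two translations, each in one direction, with no round trip and no
nesting of inductions. There is no dual proof to reconstruct. The whole
argument is Theorem~\ref{thm:core}, together with the short
Props.~\ref{prop:iter} and~\ref{prop:tree}.

Several ingredients have precedents. Order duality and Tarski's
description of fixpoints~\cite{Tarski} are standard. Distributive laws
indexed by trees are related to dependent choice by
Esp\'{\i}ndola~\cite{Espindola}. Ciraulo and Sambin~\cite{CS} study the
two kinds of principle in formal topology, as reducibility and
spatiality. Sequential and non-sequential querying are compared for bar
recursion by Oliva and Powell~\cite{OP}, and in work on continuity by
Kawai~\cite{Kawai} and by Baillon et al.~\cite{Zoo}. Our contribution is
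to carry out the reduction once, in a lattice about which nothing is
assumed but completeness.

\subsection{Methodology and summary}

We prove the correspondences for $\GDC$ and $\GBI$ listed in
Table~\ref{tab:summary}, using no result of~\cite{BH}. The only external
result is Tarski's theorem, which serves to recognise our definitions as
theirs. The central theorem of~\cite{BH} is our Theorem~\ref{thm:main}.
Props.~\ref{prop:unb} and~\ref{prop:serial} and Theorems~\ref{thm:ac}
and~\ref{thm:compl} follow known arguments, and are included to make the
account complete.

\begin{table}[t]
\caption{The correspondences, as numbered here and in~\cite{BH}}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.85cm}|p{0.85cm}|p{2.65cm}|p{2.65cm}|}
\hline
\emph{here} & \cite{BH} & \emph{in $\Prop$} & \emph{in $\Propop$}\\
\hline
\multicolumn{4}{|c|}{\emph{$A=\N$, any $B$}}\\
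\hline
Th.~\ref{thm:main}, Pr.~\ref{prop:serial} & Th.~1, 3, 5 &
dependent choice & bar induction\\
\hline
\multicolumn{4}{|c|}{\emph{$A=\N$, $B$ non-empty finite}}\\
\hline
Th.~\ref{thm:finite} & Th.~6 & K\H{o}nig's Lemma & Fan Theorem\\
\hline
\multicolumn{4}{|c|}{\emph{$A=\Bool^\N$, $B=\N$}}\\
\hline
Pr.~\ref{prop:false} & Pr.~14 & false & false\\
\hline
\multicolumn{4}{|c|}{\emph{any $A$ and $B$, pointwise constraints}}\\
\hline
Th.~\ref{thm:ac} & Th.~4, 7 & (countable) choice & \\
\hline
\multicolumn{4}{|c|}{\emph{any $A$, $B=\Bool$}}\\
\hline
Th.~\ref{thm:compl} & Th.~8 & model existence & validity gives a proof\\
Th.~\ref{thm:pf}, \ref{thm:bpf} & Th.~9 & Prime Filter Theorem &
its contrapositive\\
\hline
\end{tabular}
\end{table}

\section{Dependent choice and bar induction\\ in a complete lattice}

\subsection{Metatheory}

We work in intuitionistic higher-order arithmetic with lists, subset
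types and an impredicative type $\Prop$. No choice axiom is assumed, and
every use of excluded middle is announced. The type $\Bool$ has elements
$0$ and $1$. The sequences and choice functions $\alpha$ may be read
throughout either as terms of function type or as total functional
relations. (Classically, the representation of Boolean functions by
predicates in~\cite{BH} agrees with the latter.)

For $u\in B^*$, we write $|u|$ for the length, $u(0),u(1),\dots$ for the
entries, $u\cat w$ for concatenation and $u'\leq_s u$ when $u'$ is a
prefix of $u$. A type is \emph{finite} if it is in bijection with some
$\{0,\dots,k-1\}$.

We fix a complete lattice $(L,\lle)$, with joins $\bigsqcup$, meets
$\bigsqcap$, bottom $\mathbf 0$ and top $\mathbf 1$. Equality in $L$
means inequality in both directions, and maps into $L$ are ordered
pointwise. The two cases of interest are:
\begin{itemize}
\item $\Prop$, where $\lle$ is $\imp$, joins are $\exists$ and meets are
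  $\forall$;
\item $\Propop$, where $\lle$ is $\Leftarrow$, joins are $\forall$ and
  meets are $\exists$.
\end{itemize}
For example, in $\Propop$ the meet of the $Q(x)$ over those $x$ that
satisfy $P$ is $\exists x\,(P(x)\land Q(x))$.

\subsection{Trees and progressing maps}

A map $U:B^*\to L$ is a \emph{tree} if $U(u)\lle U(u')$ whenever
$u'\leq_s u$. The greatest tree below a map $U$ is
$\dn U(u)\defeq\bigsqcap_{u'\leq_s u}U(u')$. A map $X:B^*\to L$ is
\emph{progressing} if $X(u)\lle\bigsqcup_b X(u\star b)$ for all $u$.

\begin{prop}\label{prop:iter}
If $X$ is progressing, then for all $u$ and $n$,
$X(u)\lle\bigsqcup_{|w|=n}X(u\cat w)$.
\end{prop}
\begin{IEEEproof}
By induction on $n$. For $n=0$ the two sides are equal. To go from $n$ to
$n+1$, apply progress to each $X(u\cat w)$.
\end{IEEEproof}

\subsection{Dependent choice and bar induction}

A \emph{witness} for $U:B^*\to L$ is a progressing $X\lle U$. Put
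\begin{align*}
\vprod(U)&\defeq\bigsqcup\{X(\nil)\mid X\text{ is a witness for }U\},\\
\vbranch(U)&\defeq\bigsqcup_{\alpha}\,\bigsqcap_{u\prec_s\alpha}U(u),\\
\DC(U)&\defeq\big(\vprod(U)\lle\vbranch(U)\big).
\end{align*}
Tarski's theorem~\cite{Tarski} says that the greatest fixpoint of a
monotone operator $\Phi$ on a complete lattice is the join of all $X$ with
$X\lle\Phi(X)$. So $\vprod(U)$ is the value at $\nil$ of
\[ \nu X.\,\lambda u.\;U(u)\sqcap\textstyle\bigsqcup_b X(u\star b). \]
In $\Propop$ this is the inductive predicate
$\mu X.\,\lambda u.\,U(u)\lor\forall b\,X(u\star b)$. Unfolding in the
same way gives all the entries of Table~\ref{tab:seq}, where the names
are those of~\cite{BH}. For finite $B$, the principles
$\DC^{\mathit{productive}}$, $\DC^{\mathit{spread}}$,
$\BI^{\mathit{ind}}$ and $\BI^{\mathit{barricaded}}$ are also written
with $\KL$ in place of $\DC$ and $\FT$ in place of $\BI$.

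\begin{table}[t]
\caption{The two readings of the sequential notions}
\label{tab:seq}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\emph{in $L$} & \emph{in $\Prop$} & \emph{in $\Propop$}\\
\hline
tree & tree & monotone\\
progressing & progressing & hereditary\\
$\vprod(U)$ & productive & inductively barred\\
$\vunb(U)$ & has unbounded paths & uniformly barred\\
$\vbranch(U)$ & has an infinite branch & barred\\
\hline
$\DC(U)$ & $\DC^{\mathit{productive}}$ & $\BI^{\mathit{ind}}$\\
spread form & $\DC^{\mathit{spread}}$ & $\BI^{\mathit{barricaded}}$\\
$\KL(U)$ & $\KL^{\mathit{unbounded}}$ & $\FT^{\mathit{uniform}}$\\
$\KL(U)$, $U$ a tree & $\KL^{\mathit{staged}}$ & $\FT^{\mathit{staged}}$\\
\hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:spread}
$\DC(U)$ holds for all $U$ iff its \emph{spread form} holds:
$X(\nil)\lle\vbranch(X)$ for all progressing $X$.
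\end{prop}
\begin{IEEEproof}
A progressing map is a witness for itself. Conversely, $X\lle U$ gives
$\vbranch(X)\lle\vbranch(U)$.
\end{IEEEproof}

Passing from trees to arbitrary maps is the one step of the main proof
that distinguishes the two lattices. It uses the law
\begin{equation}\label{eq:dist}
\textstyle c\sqcap\bigsqcup_{b\in B}x_b\;\lle\;\bigsqcup_{b\in B}(c\sqcap x_b).
\end{equation}
This always holds in $\Prop$. In $\Propop$ it reads
$\forall b\,(c\lor x_b)\imp c\lor\forall b\,x_b$, which holds when $c$ is
decidable and when $B$ is finite.

\begin{prop}\label{prop:tree}
If \eqref{eq:dist} holds whenever $c$ is a value of $\dn U$, then
$\DC(\dn U)$ implies $\DC(U)$.
\end{prop}
\begin{IEEEproof}
Let $X$ be a witness for $U$ and put $X'\defeq\dn U\sqcap X$. As
$X\lle U$, we have $X'(\nil)=X(\nil)$ and
$X'(u\star b)=\dn U(u)\sqcap X(u\star b)$. By \eqref{eq:dist} with
$c=\dn U(u)$, the map $X'$ is progressing, hence a witness for $\dn U$.
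So $X(\nil)\lle\vbranch(\dn U)\lle\vbranch(U)$.
\end{IEEEproof}

\subsection{K\H{o}nig's Lemma and the Fan Theorem}

Put $\vunb(U)\defeq\bigsqcap_n\bigsqcup_{|u|=n}\dn U(u)$, and let
$\KL(U)$ be the inequality $\vunb(U)\lle\vbranch(U)$. Neither side changes
when $U$ is replaced by $\dn U$, so $\KL$ for trees is equivalent to $\KL$
for all maps. To compare it with $\DC$ we need
\begin{equation}\label{eq:D}
\textstyle\bigsqcap_{m,n}(x_m\sqcup y_n)\;\lle\;
\big(\bigsqcap_m x_m\big)\sqcup\big(\bigsqcap_n y_n\big).
\end{equation}
In $\Propop$ this is the intuitionistic tautology
$(\exists m\,x_m)\land(\exists n\,y_n)\imp\exists m,n\,(x_m\land y_n)$.
In $\Prop$ it is the weak classical principle called $D_S$ in~\cite{BH}.
The next argument is the lattice form of the one used there, which goes
back to~\cite{Berger,Ishihara}.

\begin{prop}\label{prop:unb}
If $B$ is non-empty finite, $U$ is a tree and \eqref{eq:D} holds, then
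$\vprod(U)=\vunb(U)$.
\end{prop}
\begin{IEEEproof}
Prop.~\ref{prop:iter} gives $\lle$. For the converse, put
$x_n(u)\defeq\bigsqcup_{|w|=n}U(u\cat w)$, which decreases with $n$, and
$X(u)\defeq\bigsqcap_n x_n(u)$. Then $X\lle x_0=U$ and
$X(\nil)=\vunb(U)$. By considering the index $\max(m,n)$, we see from
\eqref{eq:D} that meets of decreasing sequences commute with binary
joins, hence with joins over $B$. Since
$x_{n+1}(u)=\bigsqcup_b x_n(u\star b)$, we get
\[ \textstyle X(u)\lle\bigsqcap_n\bigsqcup_b x_n(u\star b)
   \lle\bigsqcup_b X(u\star b), \]
so $X$ is a witness for $U$.
\end{IEEEproof}

In $\Prop$, this proof applies \eqref{eq:D} only to formulae that
quantify existentially over sequences in $U$.

\subsection{Relation to serial relations}

A relation $R$ on $B$ is \emph{serial} if
$\forall b\,\exists b'\,R(b,b')$. The scheme $\DC^{\mathit{serial}}$ says
that each $b_0$ then starts an infinite sequence whose consecutive terms
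are related by $R$.

\begin{prop}\label{prop:serial}
As schemes over all $B$, $\DC^{\mathit{spread}}$ and
$\DC^{\mathit{serial}}$ are equivalent.
\end{prop}
\begin{IEEEproof}
If $R$ is serial, the $u$ such that $\langle b_0\rangle\cat u$ is an
$R$-chain form a progressing predicate containing $\nil$. Put $b_0$ in
front of an infinite branch of it. Conversely, if $X$ is progressing and
contains $\nil$, extension by one entry is serial on $\{u\mid X(u)\}$. The
terms of a resulting chain $u_0=\nil,u_1,\dots$ are the prefixes of the
sequence whose $n$th value is the last entry of $u_{n+1}$.
\end{IEEEproof}

\section{The non-sequential principles}

\subsection{Finite approximations}

A list $v\in(A\times B)^*$ approximates a function from $A$ to $B$. Its
set of first components is $\dom(v)$. We write $v\subseteq v'$ if every
entry of $v$ occurs in $v'$, and $v\prec\alpha$ if $\alpha(a)=b$ for every
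entry $(a,b)$ of $v$. Repetitions are allowed.

A \emph{witness} for $T:(A\times B)^*\to L$ is a map $Y$ of the same type
such that
\begin{align}
Y(v')&\lle T(v)&&\text{if }v\subseteq v',\tag{W1}\\
Y(v)&\lle\textstyle\bigsqcup_b Y(v\star(a,b))&&
\text{if }a\notin\dom(v).\tag{W2}
\end{align}
As before, we put
\begin{align*}
\vapp(T)&\defeq\bigsqcup\{Y(\nil)\mid Y\text{ is a witness for }T\},\\
\vchoice(T)&\defeq\bigsqcup_{\alpha}\,\bigsqcap_{v\prec\alpha}T(v),\\
\GDC(T)&\defeq\big(\vapp(T)\lle\vchoice(T)\big).
\end{align*}
By Tarski's theorem, $\vapp(T)$ is the value at $\nil$ of
\[ \nu Y.\,\lambda v.\;\bigsqcap_{v'\subseteq v}T(v')\;\sqcap
   \bigsqcap_{a\notin\dom(v)}\bigsqcup_b Y(v\star(a,b)). \]
The two readings, shown in Table~\ref{tab:gen}, are thus exactly the
definitions of~\cite{BH}. Replacing $T$ by
$\lambda v.\bigsqcap_{v'\subseteq v}T(v')$ changes neither side of
$\GDC(T)$. In particular, the scheme $\GBI_{AB}$ is equivalent to its
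restriction to predicates that are monotone for $\subseteq$.

\begin{table}[t]
\caption{The two readings of the non-sequential notions}
\label{tab:gen}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\emph{in $L$} & \emph{in $\Prop$} & \emph{in $\Propop$}\\
\hline
$\vapp(T)$ & approximable & inductively barred\\
$\vchoice(T)$ & has a choice function & barred\\
$\GDC(T)$ & $\GDC_{ABT}$ & $\GBI_{ABT}$\\
\hline
\end{tabular}
\end{table}

\subsection{The countable case}

Let $A=\N$. The graph of $u\in B^*$ is the list
\[ \ord(u)\defeq\langle(0,u(0)),\dots,(|u|-1,u(|u|-1))\rangle. \]
Note that $\ord(u_0)\subseteq\ord(u)$ implies $u_0\leq_s u$. For
$T:(\N\times B)^*\to L$ and $U:B^*\to L$, define
\begin{align*}
T^\sharp(u)&\defeq\bigsqcap\{T(v)\mid v\subseteq\ord(u),\ |v|\leq|u|\},\\
U^\flat(v)&\defeq\begin{cases}U(u)&\text{if }v=\ord(u),\\
\mathbf 1&\text{if $v$ is not of this form.}\end{cases}
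\end{align*}
The bound on $|v|$ is there only to make the first meet finite. The cases
in the second definition are decided by reading the first components
of~$v$.

\begin{theorem}\label{thm:core}
For every complete lattice $L$ and type $B$:
\begin{enumerate}
\item[(a)] $T^\sharp$ is a tree, and $\DC(T^\sharp)$ implies $\GDC(T)$;
\item[(b)] if $U$ is a tree, $\GDC(U^\flat)$ implies $\DC(U)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(a) The set of lists in the definition of $T^\sharp(u)$ grows with $u$, so
$T^\sharp$ is a tree. Let $Y$ be a witness for $T$. Then $Y\circ\ord$ is
below $T^\sharp$ by (W1), and is progressing by (W2) with $a=|u|$. Hence
\[ Y(\nil)\lle\vprod(T^\sharp)\lle\vbranch(T^\sharp)\lle\vchoice(T). \]
The last step holds because each $v\prec\alpha$ occurs in the meet
$T^\sharp(u)$ once $u\prec_s\alpha$ is long enough.

(b) Let $X$ be a witness for $U$, and put
\[ Y(v)\defeq\bigsqcup\{X(u)\mid v\subseteq\ord(u)\}. \]
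If $\ord(u_0)\subseteq v'\subseteq\ord(u)$, then
$X(u)\lle U(u)\lle U(u_0)$. This proves (W1) for $U^\flat$. For (W2), let
$v\subseteq\ord(u)$ and $a\in\N$. By Prop.~\ref{prop:iter}, $X(u)$ is
below the join of the $X(u')$ with $u\leq_s u'$ and $|u'|>a$. Each such
$u'$ has $v\star(a,u'(a))\subseteq\ord(u')$, so
$X(u')\lle\bigsqcup_b Y(v\star(a,b))$. Thus $Y$ is a witness for
$U^\flat$, and
\[ X(\nil)\lle Y(\nil)\lle\vchoice(U^\flat)\lle\vbranch(U). \]
The last step holds because $u\prec_s\alpha$ implies
$\ord(u)\prec\alpha$.
\end{IEEEproof}

It remains to read this in the two lattices.

\begin{theorem}\label{thm:main}
For every $B$, as schemes over the predicate:
\begin{enumerate}
\item[(i)] $\GDC_{\N B}$ is equivalent to $\DC^{\mathit{productive}}_B$
  and to $\DC^{\mathit{spread}}_B$;
\item[(ii)] $\GBI_{\N B}$ is equivalent to $\BI^{\mathit{ind}}_B$ for
  monotone predicates;
\item[(iii)] $\GBI_{\N B}$ for decidable predicates is equivalent to
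  $\BI^{\mathit{ind}}_B$ for decidable predicates;
\item[(iv)] classically, or if $B$ is finite, $\GBI_{\N B}$ is equivalent
  to $\BI^{\mathit{ind}}_B$ and to $\BI^{\mathit{barricaded}}_B$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{thm:core}, $\GDC$ is equivalent to $\DC$ for trees. In
$\Propop$ this is (ii). In cases (i) and (iv) the law \eqref{eq:dist}
holds, so Props.~\ref{prop:tree} and~\ref{prop:spread} apply. For (iii),
the operations $\sharp$, $\flat$ and $\dn$ take only finite meets, and so
preserve decidability. One direction is then (a). For the other, apply
(b) to $\dn U$ and use Prop.~\ref{prop:tree}, the values of $\dn U$ being
decidable.
\end{IEEEproof}

\begin{theorem}\label{thm:finite}
Let $B$ be non-empty finite. As schemes, $\GBI_{\N B}$ is equivalent to
each of $\FT^{\mathit{ind}}_B$, $\FT^{\mathit{barricaded}}_B$,
$\FT^{\mathit{uniform}}_B$ and $\FT^{\mathit{staged}}_B$. Likewise,
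$\GDC_{\N B}$ is equivalent to $\KL^{\mathit{productive}}_B$ and
$\KL^{\mathit{spread}}_B$ and, given $D_S$, to
$\KL^{\mathit{unbounded}}_B$ and $\KL^{\mathit{staged}}_B$.
\end{theorem}
\begin{IEEEproof}
The first two forms in each list are given by Theorem~\ref{thm:main}. For
the others, Theorem~\ref{thm:core} reduces $\GDC$ to $\DC$ for trees,
which by Prop.~\ref{prop:unb} is $\KL$ for trees, hence $\KL$.
\end{IEEEproof}

\emph{Remark:} Other logics can be treated by changing $L$. A complete
co-Heyting algebra satisfies \eqref{eq:D}, and \eqref{eq:dist} for finite
$B$, which gives the co-intuitionistic case of Theorem~\ref{thm:finite}.
Theorem~\ref{thm:core} uses no distributivity, so it also applies to the
additive connectives in a phase model of linear logic.

\subsection{An instance refuted intuitionistically}

In~\cite{BH}, the case $A=\Bool^\N$, $B=\N$ is refuted by asking for an
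injective choice function. An erratum credited to Forster notes that this
uses classical logic, and indeed such an injection exists in an
intuitionistic model of Bauer~\cite{Bauer}. A slightly longer argument
avoids excluded middle. In the manner of Cohen forcing, we ask for a
binary sequence together with, for every $f$, a place where it differs
from $f$.

Let $\first(g,n)$ say that $n$ is the least position at which
$g\in\Bool^\N$ has the value $1$. This is decidable, and holds for at most
one $n$. A \emph{clash} in $v$ consists of entries $(f,n)$ and $(g,m)$,
possibly the same, with $\first(g,n)$ and $m\equiv f(n)\pmod 2$. Let
$C(v)$ say that $v$ has a clash.

\begin{prop}\label{prop:false}
Intuitionistically, for $A=\Bool^\N$ and $B=\N$, both $\GDC_{AB(\neg C)}$
and $\GBI_{ABC}$ are false.
\end{prop}
\begin{IEEEproof}
Let $e_k$ have the value $1$ at $k$ only. Given $\alpha$, put
$d(k)\defeq\alpha(e_k)\bmod 2$ and $n\defeq\alpha(d)$. Then $(d,n)$ and
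$(e_n,\alpha(e_n))$ clash. So $C$ is barred and $\neg C$ has no choice
function.

Let $Y(v)$ say that $v$ has no clash and that its second components are
pairwise distinct. Suppose $Y(v)$ and let $g$ be given. At most one entry
$(f,n)$ of $v$ has $\first(g,n)$, and if there is one we require
$m\not\equiv f(n)\pmod 2$. We also require that $m$ is not a second
component of $v$, and that $\first(f',m)$ fails for every $f'$ in
$\dom(v)\cup\{g\}$. These last conditions are decidable and exclude at
most $2|v|+1$ numbers. So a suitable $m$ exists, and $Y(v\star(g,m))$
holds.

It follows that $Y$ is a witness for $\neg C$ in $\Prop$, and that
$\neg Y$ is a witness for $C$ in $\Propop$. Since $Y(\nil)$ holds,
$\neg C$ is approximable and $C$ is not inductively barred.
\end{IEEEproof}

\subsection{Relation to the axiom of choice}

For a relation $R$ between $A$ and $B$, let $R_\top(v)$ say that all
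entries of $v$ satisfy $R$. The statement $\AC_{ABR}$ is
$\forall a\,\exists b\,R(a,b)\imp\exists\alpha\,\forall a\,R(a,\alpha(a))$.
For $A=\N$ it is countable choice.

\begin{theorem}\label{thm:ac}
$\GDC_{ABR_\top}$ is equivalent to $\AC_{ABR}$.
\end{theorem}
\begin{IEEEproof}
The conclusions hold of the same functions $\alpha$. If
$\forall a\,\exists b\,R(a,b)$, then $R_\top$ is a witness for itself and
contains $\nil$. Conversely, if a witness contains $\nil$, then (W2) at
$\nil$ followed by (W1) gives $\exists b\,R(a,b)$ for each $a$.
\end{IEEEproof}

\section{The Boolean instances}

\subsection{Logical reading: completeness}

Read $v\in(A\times\Bool)^*$ as the sequent $\Gamma\triangleright\Delta$,
where $\Gamma$ collects the atoms that $v$ pairs with $1$, and $\Delta$
those it pairs with $0$. Then $v\prec\alpha$ says that the valuation
$\alpha$ falsifies the sequent. A theory is a predicate $\cT$ on sequents,
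and $\cT^C$ is its complement.

Following~\cite{BH}, a sequent is \emph{derivable} if it is a weakening of
a member of $\cT$, or follows from two derivable sequents by a cut on an
atom not occurring in it. \emph{Positive disprovability} is the greatest
predicate whose members weaken no member of $\cT$ and keep the property
when any new atom is added on a suitable side. The two forms of
completeness are:
\begin{itemize}
\item $\Compl^+_A(\cT)$: if every valuation falsifies some member of
  $\cT$, the empty sequent is derivable;
\item $\Compl^-_A(\cT)$: if the empty sequent is positively disprovable,
  some valuation falsifies no member of $\cT$.
\end{itemize}

\begin{theorem}\label{thm:compl}
$\GBI_{A\Bool\cT}$ is equivalent to $\Compl^+_A(\cT)$, and
$\GDC_{A\Bool\cT^C}$ to $\Compl^-_A(\cT)$.
\end{theorem}
\begin{IEEEproof}
In $\Propop$, (W1) and (W2) for $\cT$ express closure under the two rules
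of derivation. In $\Prop$, for $\cT^C$, they are the two conditions of
positive disprovability. Finally, $\vchoice(\cT)$ in $\Propop$ is the
hypothesis of $\Compl^+$, and $\vchoice(\cT^C)$ in $\Prop$ is the
conclusion of $\Compl^-$.
\end{IEEEproof}

\subsection{Algebraic reading: prime filters and ideals}

Let $\cB$ be a Boolean algebra, and let $h$ range over homomorphisms
$\cB\to\Bool$. By prime filters and prime ideals we mean the sets
$h^{-1}(1)$ and $h^{-1}(0)$. Call $p:\cB\to L$ \emph{additive} if
$p(\bot)=\mathbf 0$ and $p(x\lor y)=p(x)\sqcup p(y)$. Such a map is
monotone. Put
\begin{align*}
\vprime(p)&\defeq\bigsqcup_h\,\bigsqcap_{h(x)=1}p(x),\\
\PF(p)&\defeq\big(p(\top)\lle\vprime(p)\big).
\end{align*}
This too has two readings.
\begin{itemize}
\item In $\Prop$, $\PF(p)$ says that if $p$ contains $\top$, it includes a
  prime filter. Classically, the additive predicates are the
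  $\{x\mid\neg x\notin F\}$ for $F$ a filter, and $\PF(p)$ is $\BPF(F)$:
  if $F$ is proper, it extends to a prime filter.
\item In $\Propop$, an additive map is an ideal $I$, and $\PF(I)$ is
  $\coBPI(I)$: if every prime filter meets $I$, then $\top\in I$. Its
  classical contrapositive is $\BPI(I)$: if $I$ is proper, it extends to
  a prime ideal.
\end{itemize}

Let $\Free(A)$ be the free Boolean algebra on $A$. For
$v\in(A\times\Bool)^*$, let $[v]$ be the conjunction of the $a$ with
$(a,1)$ in $v$ and the $\neg a$ with $(a,0)$ in $v$. Then $v\subseteq v'$
implies $[v']\leq[v]$, and
\begin{equation}\label{eq:split}
[v]=[v\star(a,0)]\lor[v\star(a,1)].
\end{equation}
For $T:(A\times\Bool)^*\to L$, let $p_T$ be the greatest additive map on
$\Free(A)$ with $p_T[v]\lle T(v)$ for all $v$. It exists because joins of
additive maps are additive. The first equation below is a lattice-valued
relative of the conservation theorem for entailment relations of
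Cederquist and Coquand~\cite{CC}.

\begin{theorem}\label{thm:pf}
If $A$ has decidable equality, then, in every $L$, $\vapp(T)=p_T(\top)$
and $\vchoice(T)=\vprime(p_T)$. Hence $\GDC(T)$ is equivalent to
$\PF(p_T)$.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:split}, $\lambda v.\,p_T[v]$ is a witness for $T$, so
$p_T(\top)\lle\vapp(T)$. Conversely, let $Y$ be a witness. Let $w$ range
over lists with pairwise distinct first components, and put
\[ p(x)\defeq\bigsqcup\{Y(w)\mid[w]\leq x\}. \]
A list $w$ extends to a valuation taking any prescribed value outside
$\dom(w)$. So $[w]\leq\bot$ is impossible, and $[w]\leq[v]$ forces
$v\subseteq w$. Thus $p(\bot)=\mathbf 0$ and, by (W1), $p[v]\lle T(v)$.

The map $p$ is monotone. Suppose $[w]\leq x\lor y$, and fix a term for
$x$. Applying (W2) to each of its atoms not yet in the domain, we bound
$Y(w)$ by a join of values $Y(w')$, where $w'\supseteq w$ mentions all
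these atoms. By induction on the term, $[w']\leq x$ or $[w']\leq\neg x$,
and in the second case $[w']\leq y$. Hence $Y(w)\lle p(x)\sqcup p(y)$. So
$p$ is additive, and $Y(\nil)\lle p(\top)\lle p_T(\top)$.

For the second equation, valuations $\alpha$ correspond to homomorphisms
$h$, with $v\prec\alpha$ iff $h[v]=1$. Fix such a pair and put
$c\defeq\bigsqcap_{v\prec\alpha}T(v)$. From $p_T[v]\lle T(v)$ we get
$\bigsqcap_{h(x)=1}p_T(x)\lle c$. The map equal to $c$ where $h(x)=1$, and
to $\mathbf 0$ elsewhere, is additive and sends each $[v]$ below $T(v)$.
So it is below $p_T$, which gives the reverse inequality.
\end{IEEEproof}

In $\Propop$, $p_\cT$ is the ideal $I_\cT$ generated by the $[v]$ with
$v\in\cT$. By \eqref{eq:split} it contains $[v]$ for each derivable $v$,
so it is also the ideal generated by the derivable sequents, as
in~\cite{BH}. This remains true if we allow identity axioms, for which
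$[v]=\bot$, and cuts on any atom. So, when $A$ has decidable equality,
these rules derive the empty sequent for no further theories. Let $F_\cT$
be the filter $\{\neg x\mid x\in I_\cT\}$.

The next proposition treats algebras that need not be free.

\begin{prop}\label{prop:alg}
$\GDC_{\cB\Bool}$ implies $\PF(p)$ for every additive $p:\cB\to\Prop$.
\end{prop}
\begin{IEEEproof}
Take $A=\cB$ and compute $[v]$ in $\cB$. By \eqref{eq:split}, the
predicate $\lambda v.\,p[v]$ is a witness for itself. So if $p(\top)$
holds, some $\alpha$ has $p[v]$ for all $v\prec\alpha$. In particular
$\alpha(x)=1$ implies $p(x)$. If $\alpha$ failed to preserve a meet or a
complement, the two or three values involved would form a $v\prec\alpha$
with $[v]=\bot$, contradicting $\neg p(\bot)$. As equality on $\Bool$ is
decidable, $\alpha$ is a homomorphism.
\end{IEEEproof}

\begin{theorem}\label{thm:bpf}
Classically, $\GDC_{A\Bool\cT^C}$ is equivalent to $\BPI(I_\cT)$ and to
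$\BPF(F_\cT)$. As schemes, Boolean $\GDC$, Boolean $\GBI$, the Boolean
Prime Ideal and Filter Theorems and their contrapositives are all
classically equivalent. Intuitionistically, Boolean $\GDC$ on types with
decidable equality is equivalent to $\PF$, in $\Prop$, on Boolean algebras
with decidable equality.
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm:pf} in $\Propop$ equates $\GBI_{A\Bool\cT}$ with
$\coBPI(I_\cT)$. Classically, negation is an isomorphism from $\Propop$ to
$\Prop$, so we obtain the first claim for $I_\cT$. Complementation in the
algebra exchanges ideals and filters, which gives it for $F_\cT$. The
claims about schemes follow from Theorem~\ref{thm:pf} and
Prop.~\ref{prop:alg}. For the last one, note that if $A$ has decidable
equality then so has $\Free(A)$, by truth tables.
\end{IEEEproof}

\emph{Remark:} Assuming decidable equality loses nothing here, because the
scheme $\GDC_{A\Bool}$ implies it. Given $x,y\in A$, let $T(v)$ be
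``$x,y\in\dom(v)$ implies $x=y\lor x\neq y$''. The lists with pairwise
distinct first components form a witness for $T$, as one sees by comparing
the positions of $x$ and $y$. A choice function for $T$ then yields
$x=y\lor x\neq y$.

\section{Further questions}

Prop.~\ref{prop:alg} does not survive reversal of the order as it stands.
Its proof in $\Propop$ would have to decide whether a given $\alpha$ is a
homomorphism. We have therefore related $\GBI$ to $\coBPI$
intuitionistically only for free algebras, and have not determined what
the general case requires.

Herbelin and Koleilat~\cite{HK} exhibit a further duality, between the
Teichm\"uller--Tukey lemma and a generalised update induction. Maximality
is stated there with negation and implication, so meets and joins alone do
not directly express it. It would be interesting to know whether that pair
also comes from a single inequality.

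\end{document}
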